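\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dd}{\mathsf d}
\newcommand{\dT}{\mathsf d_{\rm T}}
\newcommand{\dP}{\mathsf d_{\rm P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\supp}{supp}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Quantum Majorization in Large Samples at Second Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
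A pair of quantum states majorizes another pair if a single channel maps the first pair to the second. We determine, up to $o(\sqrt n)$, how many copies of a target pair can be obtained from $n$ copies of a source pair when the dominating state is reproduced exactly and the other state within a fixed error, in trace distance or in purified distance. Earlier results required a commuting target; we make no assumption on commutativity or rank. The second-order term is given by a convex optimization over finitely many oscillators, and it depends on each pair through an explicit measure on $[0,1]$ whose total mass is the relative entropy variance. This settles a conjecture of Buscemi, Sutter and Tomamichel: their formula is false in general, and we identify exactly when it holds. We also characterize conversion without second-order loss by a family of quantum Fisher informations. As applications, we obtain the second-order expansions of the max-relative entropy smoothed in trace distance and of multiple thermal majorization for states with coherence.
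\end{abstract}

\maketitle

\section{Introduction}

{\it Quantum dichotomies} are the simplest quantum statistical experiments. A dichotomy is a pair $R=(\rho,\sigma)$ of states on a finite-dimensional Hilbert space with $\supp\rho\subseteq\supp\sigma$. It {\it majorizes} $R'=(\rho',\sigma')$ if some channel maps $\rho$ to $\rho'$ and $\sigma$ to $\sigma'$. When $\sigma$ and $\sigma'$ are Gibbs states, this is thermal majorization.

For classical experiments, majorization in large samples is governed by R\'enyi divergences \cite{Mu,Farooq}. Verhagen, Tomamichel and Haapasalo \cite{VTH} extended this theory to experiments with one dominating column, and applied it to states that are diagonal in the energy basis. They single out non-commuting states and multiple thermal majorization as directions in which much is unknown. We take up both, in the regime where a fixed error is allowed on the whole output. Let $M(n,\eps)$ be the largest $m$ for which there is a channel $\Lambda$ with
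\begin{equation}\label{eq:task}
\Lambda\big(\sigma^{\otimes n}\big)=\sigma'^{\otimes m},\qquad \dd\big(\Lambda(\rho^{\otimes n}),\rho'^{\otimes m}\big)\leq\eps ,
\end{equation}
where $\dd$ is the trace distance or the purified distance. To first order, $M(n,\eps)=nD/D'+o(n)$, where $D$ and $D'$ are the relative entropies of the two pairs \cite{BST,WW}. At this order the theory is reversible and coherence is invisible.

Irreversibility appears at order $\sqrt n$. For commuting pairs, this term is a function of $D$, $D'$ and the relative entropy variances $V$, $V'$ \cite{KH,CTK}. The loss disappears when $V/D=V'/D'$, which is called {\it resonance} \cite{KCT}. Buscemi, Sutter and Tomamichel conjectured that the commuting formula for the purified distance holds for all quantum dichotomies \cite[Conjecture 6.1]{BST}. Lipka-Bartosik et al.\ \cite{LB} proved the corresponding formula for the trace distance when the target commutes. For a non-commuting target they obtained it only as an upper bound.

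In this work, we find the second-order term for all dichotomies and both distances. Write $\rho=\sum_jp_j|j\>\<j|$ in an orthonormal basis of $\supp\sigma$, and let $X=\log\rho-\log\sigma-D$, where $\log\rho$ is taken to vanish on the kernel of $\rho$. We define the {\it coherence spectrum} of $R$ as the finitely supported measure $\mu$ on $[0,1]$ given by
\begin{equation}\label{eq:mu}
\int f\,d\mu=\sum_{j,l:\,p_j+p_l>0}\frac{p_j+p_l}{2}\,|\<j|X|l\>|^2\,f\!\left(\frac{|p_j-p_l|}{p_j+p_l}\right).
\end{equation}
Its total mass is $V=\Tr\rho X^2$. It is concentrated at $0$ exactly when $\rho$ and $\sigma$ commute, and it is concentrated at $1$ when $\rho$ is pure. Our main result, Theorem \ref{thm:main}, is the expansion
\begin{equation}\label{eq:expansion}
M(n,\eps)\,D'=nD+\sqrt{nD}\;\Delta^{-1}_{\mu/D,\,\mu'/D'}(\eps)+o(\sqrt n),\qquad 0<\eps<1 .
\end{equation}
Here $\Delta_{\mu,\nu}$ is a distribution function. It is defined by a convex optimization that does not involve $n$, with one thermal oscillator for each nonzero atom of $\mu$ and of $\nu$. We have a closed form for $\Delta_{\mu,\nu}$ only in special cases, but the optimization is tractable enough to give complete answers to the following questions.

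First, we determine when resonance survives (Theorem \ref{thm:resonance}). One can obtain $nD/D'-o(\sqrt n)$ copies with vanishing error if and only if
\begin{equation}\label{eq:resonance}
\frac VD=\frac{V'}{D'}\qquad\text{and}\qquad\frac{I_\lambda}{D}\geq\frac{I'_\lambda}{D'}\quad\forall\lambda\in(0,1),
\end{equation}
where
\begin{equation}\label{eq:fisher}
I_\lambda=\sum_{j,l:\,p_j+p_l>0}\frac{(p_j-p_l)^2}{\lambda p_j+(1-\lambda)p_l}\,|\<j|\log\sigma|l\>|^2
\end{equation}
are quantum Fisher informations of the orbit $t\mapsto\sigma^{it}\rho\sigma^{-it}$. Such a conversion is possible in both directions if and only if $\mu/D=\mu'/D'$. Thus no part of the measure $\mu/D$ in \eqref{eq:expansion} is redundant.

Second, we settle the conjecture (Theorem \ref{thm:conjecture}). For $V,V'>0$, the commuting formula for the purified distance is correct in exactly three cases: the target commutes, or $\mu$ is concentrated at $1$, or \eqref{eq:resonance} holds. In every other case it is wrong for every $\eps$. The discrepancy can be large. Take a commuting source and a pure target with $V/D=V'/D'>0$, and ask for $\lfloor nD/D'\rfloor$ copies. The commuting formulas predict a vanishing error. In fact the optimal fidelity tends to $1/2$, and the optimal trace distance tends to $1/(e-1)$.

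Third, we obtain the second-order expansion of the max-relative entropy smoothed in trace distance (Corollary \ref{cor:dmax}), which is recorded as unknown in \cite{RT}. We also extend \eqref{eq:expansion} to any number of states with one dominating state (Corollary \ref{cor:multiple}).

The proof of \eqref{eq:expansion} has two steps. Schur--Weyl duality compresses $n$ copies into a space of polynomial dimension. On such a space, preserving $\sigma$ is nearly the same as never increasing the observable $-\log\sigma$. We then show that the compressed state, together with this observable, can be exchanged for a Gaussian state together with a quadrature, using only maps that respect this constraint up to an arbitrarily small shift.

Section \ref{sec:background} collects notation and earlier results. The expansion is proved in Section \ref{sec:limit}. Section \ref{sec:resonance} treats resonance and the conjecture, and Section \ref{sec:applications} contains the applications.

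\section{Background}\label{sec:background}

\subsection{Basic definitions}

Logarithms are natural, and $\Phi$ is the standard normal distribution function. A {\it system} is a von Neumann algebra $\mc M$ of the form $B(\mc H)$ or $L^\infty(\R)\,\bar\otimes\,B(\mc H)$ with $\mc H$ separable. Its trace includes integration over $\R$ in the second case, and it defines the spaces $L^1(\mc M)$ and $L^2(\mc M)$ with norms $\|\cdot\|_1$ and $\|\cdot\|_2$. A {\it substate} is a positive $\tau\in L^1(\mc M)$ with $\Tr\tau\leq1$, and we write $\tau(y)=\Tr\tau y$. An {\it operation} is a completely positive trace non-increasing map $\Lambda$ between $L^1$-spaces; its adjoint is $\Lambda^*$. Spectral projections are written as $\{L>x\}$, $\{L\in I\}$, and so on.

For a substate $\tau$ and a state $\phi$, let $F(\tau,\phi)=\|\tau^{1/2}\phi^{1/2}\|_1^2$ and
\begin{equation}
\dT(\tau,\phi)=\Tr(\phi-\tau)_+=\max_{0\leq T\leq1}\big(\phi(T)-\tau(T)\big),\qquad \dP(\tau,\phi)=\sqrt{1-F(\tau,\phi)} .
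\end{equation}
The symbol $\dd$ stands for either of these. Both extend to metrics on substates that contract under operations, and $\dT\leq\dP\leq\sqrt{2\dT}$ \cite{Tomamichel}. Neither increases when $\tau$ is increased. The function $F(\cdot,\phi)$ is concave and homogeneous, hence superadditive. By Uhlmann's theorem, $\xi\mapsto F(\Lambda(\xi\xi^*),\phi)^{1/2}$ is $1$-Lipschitz on $L^2(\mc M)$ for every operation $\Lambda$.

We use three more standard facts. The gentle measurement bound is $\|\phi-P\phi P\|_1\leq2\sqrt{1-\phi(P)}$ for a projection $P$. The Powers--St\o rmer inequality is $\|a^{1/2}-b^{1/2}\|_2^2\leq\|a-b\|_1$ for $a,b\geq0$. The Radon--Nikodym theorem says that $0\leq\tau\leq\xi\xi^*$ implies $\tau=\xi z\xi^*$ for a unique $z\in\mc M$ between $0$ and the support projection of $\xi^*\xi$.

\subsection{Majorization with error}

For dichotomies $R$ and $R'$ we put
\begin{equation}
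\err(R\to R')=\min\big\{\dd(\Lambda\rho,\rho')\,\big|\,\Lambda\text{ a channel},\ \Lambda\sigma=\sigma'\big\},
\end{equation}
so that $M(n,\eps)$ is the largest $m$ with $\err(R^{\otimes n}\to R'^{\otimes m})\leq\eps$. By restricting to supports, we always take $\sigma$ and $\sigma'$ to be invertible. The minimum is unchanged if we allow all operations with $\Lambda\sigma\leq\sigma'$. Indeed, such an operation is completed to a channel by preparing the state proportional to $\sigma'-\Lambda\sigma$ with the missing probability.

Primed symbols refer to the target. We write $|\mu|$ for the total mass of a measure. The quantity \eqref{eq:fisher} depends only on the coherence spectrum: pairing the terms $(j,l)$ and $(l,j)$ gives
\begin{equation}\label{eq:fishermu}
I_\lambda=I_\lambda(\mu):=\int\frac{4u^2}{1-(2\lambda-1)^2u^2}\,d\mu(u).
\end{equation}
If $\Pi$ is the support projection of $\rho$, then $\mu$ is concentrated at $1$ if and only if $\Pi X\Pi=0$.

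\subsection{Earlier results}

Fix $v,w>0$. Let $p$ be the normal density with mean $0$ and variance $v$, and $q$ the normal density with mean $c$ and variance $w$. Define
\begin{equation}\label{eq:Z}
Z_{v,w}(c)=\inf\Big\{\dd(\tilde p,q)\,\Big|\,\tilde p\text{ a probability density},\ \int_x^\infty\tilde p\leq\int_x^\infty p\quad\forall x\Big\}.
\end{equation}
Up to a change of variables, $Z_{v,w}^2$ is the Rayleigh-normal distribution of \cite{KH} when $\dd=\dP$, and $Z_{v,w}$ is the sesquinormal distribution of \cite{LB} when $\dd=\dT$. By the {\it commuting formula} we mean
\begin{equation}\label{eq:commuting}
M(n,\eps)\,D'=nD+\sqrt{nD}\;Z^{-1}_{V/D,\,V'/D'}(\eps)+o(\sqrt n).
\end{equation}
For $\dP$, it was proved for commuting pairs in \cite{KH,CTK} and conjectured in general in \cite{BST}. For $\dT$, it was proved for commuting targets in \cite{LB}.

Some other regimes are understood for non-commuting targets. These include the strong converse exponent in purified distance \cite{BY}, the second-order expansion of the max-relative entropy smoothed in purified distance \cite{TH}, and exact large-sample majorization of flat states \cite{VTHflat}. For the max-relative entropy smoothed in trace distance, the one-shot bounds of \cite{RLD} and the expansion for hypothesis testing \cite{TH,Li} place the coefficient of $\sqrt n$ between $\sqrt V\Phi^{-1}(1-\eps)$ and $\sqrt V\Phi^{-1}(1-\eps^2)$.

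Several of our tools have earlier counterparts. Schur--Weyl duality was used to study the relative entropy in \cite{Hayashi}. Maps that never raise the energy appear as the low-temperature limit of thermodynamics in \cite{NG}. Our limit theorem builds on the quantum central limit theorem \cite{GVV} and is modelled on quantum local asymptotic normality \cite{KG}. Yamaguchi and Tajima \cite{YT} recently proved local asymptotic normality for unitary models of any rank. They also showed that the Fisher informations of the type \eqref{eq:fisher} decide the convertibility of the limiting Gaussian shift models, and hence the conversion rates in the resource theory of asymmetry. Proposition \ref{pro:lossless} below is a relative of that result for a different class of maps, on which no covariance is imposed.

\subsection{Hilbert couples}

We need one result from interpolation theory. For a finite-dimensional complex vector space with two Hilbert norms $|\cdot|_0$ and $|\cdot|_1$, let
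\begin{equation}
K(t,x)=\inf_{x=x_0+x_1}\big(|x_0|_0^2+t\,|x_1|_1^2\big),\qquad t>0 .
\end{equation}

\begin{theorem}[Ameur \cite{Ameur}]\label{thm:Ameur}
Let $E$ and $E'$ be two such spaces. If $x\in E$ and $x'\in E'$ satisfy $K(t,x)\leq K(t,x')$ for all $t>0$, then there is a linear map $S:E'\to E$ with $Sx'=x$ that is a contraction for both norms.
\end{theorem}

\section{The Gaussian limit}\label{sec:limit}

\subsection{Graded states}

\begin{definition}
A {\it graded state} is a pair $A=(\phi,L)$, where $\phi$ is a state on a system $\mc M$ and $L$ is a self-adjoint operator affiliated with $\mc M$. We put $A+c=(\phi,L+c)$. An operation $\Lambda$ {\it descends} from $A$ to $B=(\phi',L')$ if
\begin{equation}
\Lambda^*\big(\{L'>x\}\big)\leq\{L>x\}\qquad\forall x\in\R .
\end{equation}
We denote by $\delta(A\to B)$ the infimum of $\dd(\Lambda\phi,\phi')$ over all such operations.
\end{definition}

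Descending operations can be composed, so $\delta$ satisfies the triangle inequality. It is unchanged when the same increasing affine function is applied to $L$ and $L'$, and $\delta(A\to B+c)$ is non-decreasing in $c$. An operation descends if its Kraus operators satisfy $\{L'>x\}K\{L\leq x\}=0$ for all $x$. Another example of a descending operation is
\begin{equation}\label{eq:prepare}
\tau\mapsto\tau\big(\{L\geq x\}\big)\,\omega,\qquad\omega\text{ a state supported in }\{L'\leq x\}.
\end{equation}

To a dichotomy we associate the graded state $\<R\>=(\rho,-\log\sigma)$. In small dimension, the two notions of conversion nearly agree.

\begin{lemma}\label{lem:oneshot}
Let $R$ and $R'$ be dichotomies in dimension at most $N$, and let $g>0$. Then
\begin{align}
\err(R\to R')&\leq\delta\big(\<R\>\to\<R'\>+\log N\big),\\
\delta\big(\<R\>\to\<R'\>-g\big)&\leq\err(R\to R')+3\sqrt N e^{-g/4}.
\end{align}
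\end{lemma}

\begin{proof}
Write $\sigma=\sum_is_iP_i$ and $\sigma'=\sum_js'_jP'_j$ with orthogonal rank-one projections. Suppose that $\Lambda$ descends from $\<R\>$ to $\<R'\>+\log N$. Then $\Lambda(P_i)$ is a substate supported in $\{\sigma'\geq Ns_i\}$, so $s_i\Lambda(P_i)\leq\sigma'/N$. Summing over $i$ gives $\Lambda\sigma\leq\sigma'$, which proves the first inequality.

Now let $\Lambda$ be a channel with $\Lambda\sigma=\sigma'$ and Stinespring isometry $W$. The blocks $W_{ji}=(P'_j\otimes1)WP_i$ satisfy $\|W_{ji}\|_2^2=\Tr P'_j\Lambda(P_i)\leq s'_j/s_i$. Let $W_0$ be the sum of the blocks with $s'_j/s_i<e^{-g}$. Then $\|W_0\|\leq\gamma:=Ne^{-g/2}$. The contraction $(W-W_0)/(1+\gamma)$ defines an operation that descends from $\<R\>$ to $\<R'\>-g$. This contraction is within $2\gamma$ of $W$, so the output changes by at most $4\gamma$ in trace norm, and by at most $\sqrt{8\gamma}$ in $\dd$.
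\end{proof}

\subsection{Gaussian graded states}

Let $\mu$ be a finitely supported measure on $[0,1]$ with atoms of mass $v_u=\mu(\{u\})$. To an atom at $0$ we assign the system $L^\infty(\R)$, the centred normal density $\phi_0$ of variance $v_0$, and the coordinate function $L_0$. To an atom $u>0$ we assign an oscillator with annihilation operator $a_u$, and
\begin{equation}
\phi_u=(1-q_u)\,q_u^{a_u^*a_u},\qquad q_u=\frac{1-u}{1+u},\qquad L_u=\sqrt{uv_u}\,(a_u+a_u^*).
\end{equation}
Thus $\phi_u$ is the thermal state of purity $u$. It is faithful for $u<1$, and $\phi_1=|0\>\<0|$. When $L_u$ is represented as multiplication by the coordinate on $L^2(\R)$, the integral kernel of $\phi_u$ is
\begin{equation}\label{eq:kernel}
\phi_u(x,y)=\frac1{\sqrt{2\pi v_u}}\exp\Big(-\frac{(x+y)^2}{8v_u}-\frac{(x-y)^2}{8u^2v_u}\Big).
\end{equation}

\begin{definition}
Let $\mc M_\mu$ be the tensor product of these systems, with $\mc M_\mu=\C$ if $\mu=0$. We define
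\begin{equation}
G_\mu=(\phi,L)=\Big(\bigotimes_u\phi_u,\ \sum_uL_u\Big),\qquad \Delta_{\mu,\nu}(c)=\delta(G_\mu\to G_\nu+c).
\end{equation}
\end{definition}

We write $G_\nu=(\phi',L')$. The law of $L$ in the state $\phi$ is centred normal with variance $|\mu|$. Rescaling shows that $\Delta_{s\mu,s\nu}(\sqrt s\,c)=\Delta_{\mu,\nu}(c)$ for $s>0$.

Let $E_\mu$ be the complex span of $L_0$ and all $a_u$, $a_u^*$. We call its elements {\it fields}. We have
\begin{equation}\label{eq:moments}
\phi(a_ua_u^*)=\frac{1+u}{2u},\qquad\phi(a_u^*a_u)=\frac{1-u}{2u},\qquad a_u\phi^{1/2}=q_u^{1/2}\phi^{1/2}a_u .
\end{equation}
The vector $\phi^{1/2}$ is centred Gaussian for left and right multiplication by fields. Hence Wick's rule gives, for self-adjoint fields,
\begin{equation}\label{eq:wick}
\Tr\big[\phi^{1/2}e^{iY_1}\cdots e^{iY_j}\,\phi^{1/2}e^{iY_{j+1}}\cdots e^{iY_l}\big]=e^{-\mc Q},
\end{equation}
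where $-\mc Q$ is the quadratic term in the Taylor expansion of the left-hand side. In particular, $(s,t)\mapsto\Tr[\phi^{1/2}e^{isL}\phi^{1/2}e^{itL}]$ is the characteristic function of a centred Gaussian pair with variances $|\mu|$ and covariance
\begin{equation}\label{eq:beta}
\beta_\mu=\Tr\big[\phi^{1/2}L\phi^{1/2}L\big]=\int\sqrt{1-u^2}\,d\mu(u).
\end{equation}
The standard formula for the fidelity of displaced thermal states \cite{Scutaru} reads
\begin{equation}\label{eq:decay}
\big\|\phi^{1/2}e^{itL}\phi^{1/2}\big\|_1=\exp\Big(-\frac{t^2}2\int u^2\,d\mu(u)\Big).
\end{equation}
Finally, if $\mu\neq0$, the translation by $h$ in one tensor factor descends from $G_\mu+h$ to $G_\mu$. Translations act continuously on $L^1(\mc M_\mu)$, so
\begin{equation}\label{eq:shift}
\lim_{h\to0}\delta(G_\mu+h\to G_\mu)=0 .
\end{equation}

\subsection{The limiting error function}

We first solve the optimization in one case. We then show that $\Delta_{\mu,\nu}$ can always be inverted on $(0,1)$.

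\begin{proposition}\label{pro:pure}
Let $\mu$ be concentrated at $0$ with mass $v\geq0$, and let $\nu$ be concentrated at $1$ with mass $w>0$. For $\dd=\dP$,
\begin{equation}
\Delta_{\mu,\nu}(c)^2=\Phi\big(c/\sqrt{v+w}\big).
\end{equation}
For $\dd=\dT$, the value $\Delta_{\mu,\nu}(c)$ is the unique $\eps>0$ with
\begin{equation}\label{eq:implicit}
\mathbb E\,\frac1{\eps+h(U)}=1,
\end{equation}
where $h(y)=\phi(\{L\geq y\})$ and $U$ is normal with mean $c$ and variance $w$. In particular, $\Delta_{0,\nu}(c)^2=\Phi(c/\sqrt w)$ for both distances.
\end{proposition}

\begin{proof}
Write $\phi'=|\psi\>\<\psi|$, $P_x=\{L'+c\leq x\}$ and $H=h(L'+c)$. Then $H$ is the average of $P_x$ when $x$ is distributed as $L$. Let $\xi$ be any vector. If $\Lambda$ descends, the function $\Lambda^*(|\xi\>\<\xi|)$ is at most $\|P_x\xi\|^2$ on $\{L\leq x\}$, for every $x$. Averaging gives
\begin{equation}\label{eq:purebound}
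\<\xi|\Lambda(\phi)|\xi\>\leq\<\xi|H|\xi\>.
\end{equation}
Conversely, let $\Lambda_\xi$ prepare the unit vector $P_x\xi/\|P_x\xi\|$ on input $x$. This operation descends, and $\Lambda_\xi(\phi)\xi=H\xi$.

Taking $\xi=\psi$ shows that the optimal fidelity is $\<\psi|H|\psi\>=\Phi(-c/\sqrt{v+w})$.

For the trace distance, note that the left-hand side of \eqref{eq:implicit} is continuous and strictly decreasing in $\eps$. It exceeds $1$ for small $\eps$ and is below $1$ at $\eps=1$. Let $\eps$ be the solution and $\xi=(\eps+H)^{-1}\psi$, so that $\<\psi|\xi\>=1$ and $(\phi'-H)\xi=\eps\xi$. By \eqref{eq:purebound}, testing with the projection onto $\xi$ gives $\dT(\Lambda\phi,\phi')\geq\eps$ for all descending $\Lambda$. The operator $\phi'-\Lambda_\xi(\phi)$ has the eigenvalue $\eps$. It has no other positive eigenvalue because $\phi'$ has rank one, so $\Lambda_\xi$ attains the bound. For $v=0$, the function $h$ is the indicator of $(-\infty,0]$, and \eqref{eq:implicit} becomes $\eps^2=\Pr(U>0)$.
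\end{proof}

The next lemma says that any small surplus in $L$ buys a small chance of a very large value, at almost no cost to the rest of the state. In the quantum case we imitate a large translation by a superposition of small ones, an idea from \cite{AAPV}.

\begin{lemma}\label{lem:surplus}
Let $\mu\neq0$, $\eta,\gamma>0$ and $x_1\in\R$. There are $\kappa\in(0,1)$, $\xi\in L^2(\mc M_\mu)$ and operations $\mc S_0$, $\mc S_1$ whose sum descends from $G_\mu+\eta$ to $G_\mu$, such that
\begin{equation}
\mc S_0\phi=\xi\xi^*,\qquad\big\|\xi-\sqrt{1-\kappa}\,\phi^{1/2}\big\|_2\leq\gamma\kappa,\qquad(\mc S_1\phi)\big(\{L\geq x_1\}\big)\geq(1-\gamma)\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\mu$ is concentrated at $0$. Let $\omega$ be $\phi$ conditioned on $[x_1,x_1+1]$, and let $F_\phi$ and $F_\omega$ be the two distribution functions. For small $\kappa$, let $\mc S_1$ be multiplication by $\kappa\omega/\phi$. Let $\mc S_0$ be multiplication by $1-\kappa\omega/\phi$, followed by the increasing map that transports $\phi-\kappa\omega$ to $(1-\kappa)\phi$. This map raises no point by more than $\eta$ provided that
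\begin{equation}
F_\phi(x)-\kappa F_\omega(x)\leq(1-\kappa)F_\phi(x+\eta)\qquad\forall x .
\end{equation}
For $x\geq x_1+1$ this holds because $F_\omega(x)=1$. For $x\leq x_1+1$ it holds when $\kappa$ is small, because $F_\phi(x)/F_\phi(x+\eta)$ is bounded away from $1$ on that half-line.

Otherwise there is a self-adjoint field $Y$ with $e^{ihY}Le^{-ihY}=L+h$. The functions $y\mapsto e^{-ihy}$ with $|h|\leq\eta/2$ span a dense subspace of $L^4$ of the normal law of $Y$. Indeed, an element of the dual space that annihilates them has an entire Fourier transform vanishing on an interval. Choose $h_1$ large and $f$ in this span close to $e^{-ih_1y}$. We can arrange that
\begin{equation}
\big\|(1-|f|^2(Y))\phi^{1/2}\big\|_2\leq\gamma,\qquad\big\|\{L\geq x_1\}f(Y)\phi^{1/2}\big\|_2^2\geq1-\gamma/2 .
\end{equation}
Let $\mc S_0$ and $\mc S_1$ have the single Kraus operators
\begin{equation}
K_0=\frac{1-\frac\kappa2|f|^2(Y)}{\sqrt{1+\kappa^2\|f\|_\infty^4/4}},\qquad K_1=\frac{\sqrt\kappa\,f(Y)}{\sqrt{1+\kappa^2\|f\|_\infty^4/4}} .
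\end{equation}
Then $K_0^*K_0+K_1^*K_1\leq1$. Both operators are linear combinations of translations by at most $\eta$, so the sum descends. The vector $\xi=K_0\phi^{1/2}$ satisfies
\begin{equation}
\xi-\sqrt{1-\kappa}\,\phi^{1/2}=\tfrac\kappa2\big(1-|f|^2(Y)\big)\phi^{1/2}+O(\kappa^2),
\end{equation}
and the claim follows for small $\kappa$.
\end{proof}

\begin{proposition}\label{pro:regular}
Let $|\mu|+|\nu|>0$. Then $\Delta=\Delta_{\mu,\nu}$ is a continuous distribution function, and it takes each value in $(0,1)$ exactly once.
\end{proposition}

\begin{proof}
Continuity follows from \eqref{eq:shift} and the triangle inequality. The operations \eqref{eq:prepare} show that $\Delta(c)\to0$ as $c\to-\infty$. The bound $\Delta(c)\geq\phi'(\{L'+c>x\})-\phi(\{L>x\})$ shows that $\Delta(c)\to1$ as $c\to\infty$. It remains to prove that $\Delta(c-\eta)<\Delta(c)$ when $\eta>0$ and $0<\Delta(c)<1$.

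Assume $\mu\neq0$ and fix $\gamma\in(0,1)$. Choose $x_1$ and a state $\omega$ supported in $\{L'+c\leq x_1\}$ with $\|\omega-\phi'\|_1\leq\gamma$, and apply Lemma \ref{lem:surplus}. If $\Lambda$ descends from $G_\mu$ to $G_\nu+c$, then
\begin{equation}\label{eq:improve}
\tilde\Lambda(\tau)=\Lambda(\mc S_0\tau)+(\mc S_1\tau)\big(\{L\geq x_1\}\big)\,\omega
\end{equation}
descends from $G_\mu+\eta$ to $G_\nu+c$, and $\tilde\Lambda\phi\geq\Lambda(\xi\xi^*)+(1-\gamma)\kappa\omega$. It follows that
\begin{align}
\dT(\tilde\Lambda\phi,\phi')&\leq(1-\kappa)\,\dT(\Lambda\phi,\phi')+4\gamma\kappa,\\
\dP(\tilde\Lambda\phi,\phi')^2&\leq(1-\kappa)\,\dP(\Lambda\phi,\phi')^2+4\gamma\kappa .
\end{align}
The first line uses the subadditivity of $\Tr(\cdot)_+$. The second uses the superadditivity and the Lipschitz property of the fidelity. Since $\kappa$ does not depend on $\Lambda$, any $\gamma<\Delta(c)^2/4$ gives the claim.

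Assume now $\mu=0$. The possible outputs are then the substates supported in $\{L'+c\leq0\}$. For the purified distance this gives $\Delta(c)^2=\Phi(c/\sqrt{|\nu|})$, which is strictly increasing. By Proposition \ref{pro:pure}, the only case left is that $\dd=\dT$ and $\nu$ has an atom $u<1$. Suppose that $\Delta(c-\eta)=\Delta(c)$. The set of tests $0\leq T\leq1$ is weak* compact, so the minimax theorem provides a test with
\begin{equation}\label{eq:minimax}
\phi'(T)-\tau(T)\geq\Delta(c)\quad\text{for all substates $\tau$ supported in }\{L'+c\leq\eta\}.
\end{equation}
Let $\mc S$ descend from $G_\nu+\eta$ to $G_\nu$, and let $\tau$ be supported in $\{L'+c\leq0\}$. Then \eqref{eq:minimax} applies to $\mc S\tau$, and
\begin{equation}
(\mc S\phi')(T)\leq\dT(\tau,\phi')+(\mc S\tau)(T)\leq\dT(\tau,\phi')+\phi'(T)-\Delta(c).
\end{equation}
Minimizing over $\tau$ gives $(\mc S\phi')(T)\leq\phi'(T)$. Take for $\mc S$ the operation \eqref{eq:improve} built on $G_\nu$, with $\Lambda$ the identity and $\omega$ any state supported in some $\{L'\leq x_1\}$. We get $\omega(T)\leq\phi'(T)+3\gamma$. Such states are dense and $\gamma$ is arbitrary, so $\phi'(T)=\|T\|$. Hence $\tau(T)=\phi'(T)$ for every state $\tau$ supported in $\supp\phi'$. Since $\phi'_u$ is faithful, this applies to all translates of $\phi'$ in the factor $u$. Translating far to the left contradicts \eqref{eq:minimax}.
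\end{proof}

\subsection{Couplings}

Descending operations are hard to write down directly, so we obtain them from a more flexible object. A {\it coupling} is a completely positive map $\Gamma:\mc M'\to L^1(\mc M)$ that has a transpose $\Gamma^\top:\mc M\to L^1(\mc M')$, meaning that $\Tr x\,\Gamma(y)=\Tr y\,\Gamma^\top(x)$. The transpose is again a coupling. Applying $\Gamma$ to the positive matrix $\big(\begin{smallmatrix}1&z\\z^*&z^*z\end{smallmatrix}\big)$ gives
\begin{equation}\label{eq:CS}
\|\Gamma(z)\|_1^2\leq\Tr\Gamma(1)\cdot\Tr\big[\Gamma^\top(1)z^*z\big].
\end{equation}
For two sequences we write $x_n\approx y_n$ if $\|x_n-y_n\|_1\to0$. The construction in the next proof is a block version of the Petz map \cite{Petz}.

\begin{lemma}\label{lem:coupling}
Let $A_n=(\phi_n,L_n)$ and $B_n=(\phi'_n,L'_n)$ be graded states such that the laws of $L_n$ and of $L'_n$ converge weakly to the same probability measure $\pi$. Suppose that there are couplings $\Gamma_n$ with
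\begin{equation}\label{eq:couplinghyp}
\Gamma_n^\top(1)\approx\phi'_n,\qquad\Gamma_n\big(e^{itL'_n}\big)\approx\phi_n^{1/2}e^{itL_n}\phi_n^{1/2}\quad\forall t\in\mathbb Q .
\end{equation}
Then $\delta(A_n+\eta\to B_n)\to0$ for every $\eta>0$.
\end{lemma}

\begin{proof}
Let $I$ be an interval whose endpoints are not atoms of $\pi$, and let $f$ be a trigonometric polynomial with rational frequencies. By \eqref{eq:CS} and weak convergence,
\begin{equation}
\limsup_n\big\|\Gamma_n\big((1_I-f)(L'_n)\big)\big\|_1\leq\|1_I-f\|_{L^2(\pi)} .
\end{equation}
The same bound holds for $\phi_n^{1/2}(1_I-f)(L_n)\phi_n^{1/2}$. Such polynomials are dense in $L^2(\pi)$, so
\begin{equation}\label{eq:bins}
\Gamma_n\big(\{L'_n\in I\}\big)\approx\phi_n^{1/2}\{L_n\in I\}\phi_n^{1/2}.
\end{equation}

Fix $\gamma>0$. Choose disjoint intervals $I_1,\ldots,I_k$ of this kind, each shorter than $\eta$, with total $\pi$-measure above $1-\gamma$. We drop the index $n$ and put
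\begin{equation}
P_j=\{L\in I_j\},\quad P'_j=\{L'\in I_j\},\quad C_j=\phi^{1/2}P_j\phi^{1/2},\quad\tilde C_j=\Gamma(P'_j).
\end{equation}
The map $y\mapsto[\Gamma(P'_jyP'_l)]_{j,l}$ is completely positive and sends $1$ to the diagonal matrix with entries $\tilde C_j$. By the Radon--Nikodym theorem, there is a normal completely positive map $\Theta:\mc M'\to M_k(\mc M)$ with
\begin{equation}
\Gamma(P'_jyP'_l)=\tilde C_j^{1/2}\,\Theta(y)_{jl}\,\tilde C_l^{1/2},
\end{equation}
where $\Theta(1)$ is the support projection of that diagonal matrix. Let $P_j\phi^{1/2}=U_jC_j^{1/2}$ be the polar decompositions, so that $U_jU_j^*\leq P_j$. Define an operation by
\begin{equation}
\Lambda^*(y)=\sum_{j,l}U_j\,\Theta(y)_{jl}\,U_l^* .
\end{equation}
For $y=\{L'>x\}$ the matrix $\Theta(y)$ is diagonal. Its $j$-th entry vanishes unless $I_j$ meets $(x,\infty)$, and in that case $P_j\leq\{L+\eta>x\}$. Hence $\Lambda$ descends from $A+\eta$ to $B$.

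Since $U_j^*\phi^{1/2}=C_j^{1/2}$, we have
\begin{equation}
(\Lambda\phi)(y)=\sum_{j,l}\Tr\big[C_j^{1/2}\Theta(y)_{jl}C_l^{1/2}\big].
\end{equation}
By \eqref{eq:bins} and the Powers--St\o rmer inequality, replacing each $C_j$ with $\tilde C_j$ changes this by $o(1)\|y\|$. After the replacement the sum equals $\Tr[\Gamma^\top(1)P'yP']$, where $P'=\sum_jP'_j$. Thus $\Lambda\phi\approx P'\phi'P'$, which is eventually within $2\sqrt\gamma$ of $\phi'$. As $\gamma$ is arbitrary, the lemma follows.
\end{proof}

\subsection{A central limit theorem}

Let $R=(\rho,\sigma)$ be a dichotomy on $\mc H$ with coherence spectrum $\mu$. Schur--Weyl duality gives $\mc H^{\otimes k}=\bigoplus_\alpha\mc U_\alpha\otimes\mc V_\alpha$, where the symmetric group acts irreducibly on each $\mc V_\alpha$. In this decomposition $\rho^{\otimes k}=\bigoplus_\alpha\rho_\alpha\otimes1$, and likewise for $\sigma$. Let $\mc C$ be the channel that pinches to the blocks and traces out $\mc V_\alpha$, and let
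\begin{equation}
\hat\rho=\mc C(\rho^{\otimes k})=\bigoplus_\alpha(\dim\mc V_\alpha)\,\rho_\alpha,\qquad\hat\sigma=\mc C(\sigma^{\otimes k})=\bigoplus_\alpha(\dim\mc V_\alpha)\,\sigma_\alpha .
\end{equation}
Appending maximally mixed states undoes $\mc C$ on both states. Hence $R^{\otimes k}$ and $(\hat\rho,\hat\sigma)$ majorize each other. The new dimension is $N=\sum_\alpha\dim\mc U_\alpha\leq(k+1)^{(\dim\mc H)^2}$.

\begin{proposition}\label{pro:clt}
Let $k=k_n$ satisfy $k_n/n\to r>0$, and let
\begin{equation}
A_n=(\hat\rho,\hat L_n),\qquad \hat L_n=\frac{-\log\hat\sigma-kD}{\sqrt n}.
\end{equation}
Then $\delta(A_n+\eta\to G_{r\mu})\to0$ and $\delta(G_{r\mu}+\eta\to A_n)\to0$ for every $\eta>0$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the support projection of $\rho$ and $X^\circ=\Pi X\Pi$. Let $\mu^\circ$ be the restriction of $\mu$ to $[0,1)$, so that $|\mu^\circ|=\Tr\rho(X^\circ)^2=V-v_1$. Write $G_{r\mu^\circ}=(\phi^\circ,L^\circ)$. Then $G_{r\mu}=(\phi,L)$ with $\phi=\phi^\circ\otimes|0\>\<0|$ and $L=L^\circ+L_1$, where the last factor is omitted if $v_1=0$. On $(\supp\rho)^{\otimes k}$ we put
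\begin{equation}
\Omega_n=(\rho^{1/2})^{\otimes k},\qquad W_n(t)=\big(e^{itX^\circ/\sqrt n}\big)^{\otimes k}.
\end{equation}
We also put $\chi(t)=\<0|e^{itL_1}|0\>=e^{-rv_1t^2/2}$.

\smallskip
{\it Step 1: reduction to product operators.} We claim that
\begin{equation}\label{eq:step1}
z_n(t):=\Pi^{\otimes k}\,\mc C^*\big(e^{it\hat L_n}\big)\,\Pi^{\otimes k}-\chi(t)W_n(t)\qquad\text{satisfies}\qquad\|z_n(t)\Omega_n\|_2\to0 .
\end{equation}
Let $s=t/\sqrt n$. The map $\mc C^*$ is a $*$-homomorphism on block-diagonal operators. From $|1-e^{ix}|^2\leq2|x|$ we get
\begin{equation}
\big\|\mc C^*(1-\hat\rho^{is})\Omega_n\big\|_2^2=\Tr\hat\rho\,|1-\hat\rho^{is}|^2\leq-2|s|\Tr\hat\rho\log\hat\rho\leq2|s|\log N\to0 .
\end{equation}
We may therefore replace $e^{it\hat L_n}=e^{-iskD}\hat\sigma^{-is}$ by $e^{-iskD}\hat\sigma^{-is}\hat\rho^{is}$, in which the factors $\dim\mc V_\alpha$ cancel. It remains to compare the $k$-th tensor powers of
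\begin{equation}
\xi_s=e^{-isD}\,\Pi\sigma^{-is}\rho^{1/2+is}\qquad\text{and}\qquad\zeta_s=e^{-v_1s^2/2}e^{isX^\circ}\rho^{1/2}.
\end{equation}
Both curves start at $\rho^{1/2}$ with derivative $iX^\circ\rho^{1/2}$, which is orthogonal to $\rho^{1/2}$. Both have inner product $1-Vs^2/2+O(s^3)$ with $\rho^{1/2}$. Hence $\<\xi_s,\xi_s\>$, $\<\xi_s,\zeta_s\>$ and $\<\zeta_s,\zeta_s\>$ all equal $1-v_1s^2+O(s^3)$. Their $k$-th powers have the same limit, which proves \eqref{eq:step1}. It also follows that $\hat\rho(e^{it\hat L_n})\to e^{-rVt^2/2}$, so the law of $\hat L_n$ converges to that of $L$.

\smallskip
{\it Step 2: convergence of moments.} For $0<u<1$, let $b_u$ be the sum of $\<j|X|l\>\,|j\>\<l|$ over all $j,l$ with $p_j>0$ and $p_l=q_up_j$. Let $X_0$ be the same sum over $p_l=p_j>0$. Then $X^\circ=X_0+\sum_u(b_u+b_u^*)$. Each of the operators $X_0$, $b_u$, $b_u^*$ has mean zero in $\rho$, and they are mutually orthogonal for the form $\rho(x^*y)$. Moreover, $X_0$ commutes with $\rho$, $\rho(X_0^2)=v_0$, and
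\begin{equation}
\rho(b_ub_u^*)=v_u\frac{1+u}2,\qquad\rho(b_u^*b_u)=v_u\frac{1-u}2,\qquad b_u\rho^{1/2}=q_u^{1/2}\rho^{1/2}b_u .
\end{equation}
Let $Y\mapsto\check Y$ be the linear $*$-preserving map on $E_{r\mu^\circ}$ that sends $L_0$ to $X_0$ and $\sqrt{ruv_u}\,a_u$ to $b_u$. It sends $L^\circ$ to $X^\circ$. Comparison with \eqref{eq:moments} gives
\begin{equation}\label{eq:match}
\phi^\circ(Y_1Y_2)=r\,\rho(\check Y_1\check Y_2),\qquad\Tr\big[\phi^{\circ\,1/2}Y_1\phi^{\circ\,1/2}Y_2\big]=r\Tr\big[\rho^{1/2}\check Y_1\rho^{1/2}\check Y_2\big].
\end{equation}
By a {\it Weyl polynomial} we mean a formal non-commutative polynomial $h$ in the operators $e^{iY}$, with $Y\in E_{r\mu^\circ}$ self-adjoint. We also write $h$ for its value in $\mc M_{r\mu^\circ}$. Let $h_n$ be the operator obtained by substituting $(e^{i\check Y/\sqrt n})^{\otimes k}$ for each $e^{iY}$. For any two Weyl polynomials,
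\begin{equation}\label{eq:step2}
\Tr\big[\Omega_nh_n\Omega_nh'_n\big]\to\Tr\big[\phi^{\circ\,1/2}h\,\phi^{\circ\,1/2}h'\big].
\end{equation}
Indeed, for monomials the right-hand side is $e^{-\mc Q}$ by \eqref{eq:wick}. By \eqref{eq:match}, the left-hand side is $\big(1-\mc Q/(rn)+O(n^{-3/2})\big)^k$.

\smallskip
{\it Step 3: a coupling on the support.} We construct couplings $\Gamma^\circ_n$ from $\mc M_{r\mu^\circ}$ to the operators on $(\supp\rho)^{\otimes k}$ such that, for all rational $t$,
\begin{equation}\label{eq:step3}
\Gamma^\circ_n\big(e^{itL^\circ}\big)\approx\Omega_nW_n(t)\Omega_n,\qquad\Gamma_n^{\circ\top}\big(W_n(t)\big)\approx\phi^{\circ\,1/2}e^{itL^\circ}\phi^{\circ\,1/2}.
\end{equation}
By a diagonal argument, it suffices to treat finitely many $t$, up to an error $2\gamma$ in the limit, for any given $\gamma>0$.

Partition the range of $L_0$ into finitely many intervals $I$. Choose finitely many joint number states $|j\>$ of the oscillators. For $y\in\mc M_{r\mu^\circ}$, let $\omega_{Ijl}(y)$ be the average of the function $\<j|y|l\>$ under the normal law of $L_0$ conditioned on $I$. Factors that are absent are ignored. Put
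\begin{equation}
\Theta(y)=\sum_{I,j,l}\omega_{Ijl}(y)\,g_{Ij}g_{Il}^*,\qquad g_{Ij}=1_I\otimes|j\>\<0| .
\end{equation}
Thus $\Theta$ is a conditional expectation followed by compression to a projection that commutes with $\phi^\circ$. In particular, $\Tr[x\,\phi^{\circ\,1/2}\Theta(y)\phi^{\circ\,1/2}]$ is symmetric in $x$ and $y$. For a fine enough partition and enough number states,
\begin{equation}\label{eq:theta1}
\big\|\big(\Theta(e^{itL^\circ})-e^{itL^\circ}\big)\phi^{\circ\,1/2}\big\|_2\leq\gamma
\end{equation}
for the chosen values of $t$. By Kaplansky's density theorem, each $g_{Ij}$ is a bounded strong* limit of Weyl polynomials. We can therefore choose Weyl polynomials $h_{Ij}$ such that $\Theta'(y)=\sum\omega_{Ijl}(y)h_{Ij}h_{Il}^*$ satisfies
\begin{equation}\label{eq:theta2}
\big\|\big(\Theta'(y)-\Theta(y)\big)\phi^{\circ\,1/2}\big\|_2\leq\gamma\|y\|\qquad\forall y .
\end{equation}
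Define
\begin{equation}
\Gamma_n^\circ(y)=\sum_{I,j,l}\omega_{Ijl}(y)\,\Omega_n(h_{Ij})_n(h_{Il})_n^*\,\Omega_n .
\end{equation}
This is a coupling, because each map $y\mapsto[\omega_{Ijl}(y)]_{j,l}$ is normal and completely positive.

The first difference in \eqref{eq:step3} equals $\Omega_nh_n\Omega_n$ for the Weyl polynomial $h=\Theta'(e^{itL^\circ})-e^{itL^\circ}$. Its trace norm is at most $\|h_n\Omega_n\|_2$. By \eqref{eq:step2}, this tends to $\|h\phi^{\circ\,1/2}\|_2\leq2\gamma$.

The functional $\Gamma_n^{\circ\top}(W_n(t))$ is a linear combination of the finitely many $\omega_{Ijl}$, and its coefficients converge by \eqref{eq:step2}. It therefore converges in norm to $y\mapsto\Tr[e^{itL^\circ}\phi^{\circ\,1/2}\Theta'(y)\phi^{\circ\,1/2}]$. By \eqref{eq:theta2}, the symmetry of $\Theta$, and \eqref{eq:theta1}, this limit is within $2\gamma$ of $\phi^{\circ\,1/2}e^{itL^\circ}\phi^{\circ\,1/2}$. This proves \eqref{eq:step3}.

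\smallskip
{\it Step 4: conclusion.} Let $\Gamma_n(y)=\mc C\big(\Gamma_n^\circ(\<0|y|0\>)\big)$, where the vacuum is that of the factor $u=1$. Its transpose is
\begin{equation}
\Gamma_n^\top(x)=\Gamma_n^{\circ\top}\big(\Pi^{\otimes k}\mc C^*(x)\Pi^{\otimes k}\big)\otimes|0\>\<0| .
\end{equation}
By \eqref{eq:step3} and \eqref{eq:step1},
\begin{equation}
\Gamma_n(e^{itL})\approx\chi(t)\,\mc C\big(\Omega_nW_n(t)\Omega_n\big)\approx\mc C\big(\Omega_n\mc C^*(e^{it\hat L_n})\Omega_n\big)=\hat\rho^{1/2}e^{it\hat L_n}\hat\rho^{1/2}.
\end{equation}
Next, $\|z_n(t)\|\leq2$ and $\Gamma_n^\circ(1)\approx\Omega_n^2$. Applying \eqref{eq:CS} to $\Gamma_n^{\circ\top}$ and using \eqref{eq:step1} gives $\Gamma_n^{\circ\top}(z_n(t))\approx0$. Hence
\begin{equation}
\Gamma_n^\top\big(e^{it\hat L_n}\big)\approx\chi(t)\,\phi^{\circ\,1/2}e^{itL^\circ}\phi^{\circ\,1/2}\otimes|0\>\<0|=\phi^{1/2}e^{itL}\phi^{1/2}.
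\end{equation}
These two relations include $t=0$. Lemma \ref{lem:coupling} thus applies both to $\Gamma_n$ and to $\Gamma_n^\top$, and it gives the two claims.
\end{proof}

\subsection{Results: the second-order expansion}

\begin{theorem}\label{thm:main}
Let $R$ and $R'$ be dichotomies with $D,D'>0$ and $V+V'>0$, and let $\mu$, $\mu'$ be their coherence spectra. The following holds for both the trace distance and the purified distance.
\begin{enumerate}[(a)]
\item If $k_n/n\to r>0$, $m_n/n\to r'>0$ and $(m_nD'-k_nD)/\sqrt n\to c\in\R$, then
\begin{equation}
\lim_{n\to\infty}\err\big(R^{\otimes k_n}\to R'^{\otimes m_n}\big)=\Delta_{r\mu,r'\mu'}(c).
\end{equation}
\item The expansion \eqref{eq:expansion} holds for every $\eps\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\eps_n$ be the error in (a). Let $A_n$ and $B_n$ be the graded states of Proposition \ref{pro:clt} for the source and the target. Write $G=G_{r\mu}$, $G'=G_{r'\mu'}$ and $\Delta=\Delta_{r\mu,r'\mu'}$, and fix $\eta>0$. We apply Lemma \ref{lem:oneshot} to the compressed dichotomies with $g=\eta\sqrt n/2$. Their dimensions are polynomial in $n$, so for large $n$
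\begin{equation}
\delta(A_n\to B_n+c-\eta)-o(1)\leq\eps_n\leq\delta(A_n\to B_n+c+\eta).
\end{equation}
Now use Proposition \ref{pro:clt} and the triangle inequality along the two chains
\begin{align}
&A_n\to G-\eta\to G'+c+2\eta\to B_n+c+\eta,\\
&G+\eta\to A_n\to B_n+c-\eta\to G'+c-2\eta .
\end{align}
This gives
\begin{equation}\label{eq:sandwich}
\Delta(c-3\eta)\leq\liminf_n\eps_n\leq\limsup_n\eps_n\leq\Delta(c+3\eta),
\end{equation}
and (a) follows from the continuity of $\Delta$.

For (b), take $k_n=n$ and $m_n=\lfloor(nD+c\sqrt{nD})/D'\rfloor$. By (a) and rescaling, the error tends to $\Delta_{\mu/D,\mu'/D'}(c)$. By Proposition \ref{pro:regular}, this limit is below $\eps$ for $c<\Delta^{-1}_{\mu/D,\mu'/D'}(\eps)$ and above $\eps$ for larger $c$. The error is non-decreasing in the number of target copies, which proves (b).
\end{proof}

\begin{remark}\label{rem:degenerate}
If $V=V'=0$, then $\Delta$ is the indicator function of $(0,\infty)$, and \eqref{eq:sandwich} shows that $M(n,\eps)=nD/D'+o(\sqrt n)$. Other support relations lead to trivial problems. If $\supp\rho\nsubseteq\supp\sigma$, measuring the support of $\sigma^{\otimes n}$ lets one prepare any target with vanishing error. If only the target violates the support condition, then $M(n,\eps)$ stays bounded.
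\end{remark}

\section{Resonance and the commuting formula}\label{sec:resonance}

\subsection{Lossless conversion}

Both results of this section rest on one observation: if no probability is lost across a level $x$, then a descending operation intertwines the two spectral projections at $x$.

\begin{lemma}\label{lem:rigid}
Let $A=(\phi,L)$ and $B=(\tau,L')$ satisfy $\delta(A\to B)=0$. Put $P_x=\{L>x\}$ and $P'_x=\{L'>x\}$ for $x\in[-\infty,\infty)$. Then $\tau(P'_x)\leq\phi(P_x)$ for all $x$. Moreover, there is a completely positive map $\Psi:\mc M'\to\mc M$ with $\Psi(1)\leq1$ and $\phi\circ\Psi=\tau$ such that, whenever $\tau(P'_x)=\phi(P_x)$,
\begin{equation}
\Psi(P'_x)\phi^{1/2}=P_x\phi^{1/2},\qquad\Psi(yP'_x)\phi^{1/2}=\Psi(y)P_x\phi^{1/2}\quad\forall y\in\mc M' .
\end{equation}
\end{lemma}

\begin{proof}
Take descending operations $\Lambda_j$ with $\Lambda_j\phi\to\tau$, and let $\Psi$ be a pointwise weak* cluster point of the $\Lambda_j^*$. Then $\phi\circ\Psi=\tau$ and $\Psi(P'_x)\leq P_x$. Let $\mc M$ act on $L^2(\mc M)$, and write $\Psi=W^*\pi(\cdot)W$ with a representation $\pi$ and a contraction $W$. Then $\pi(P'_x)W=\pi(P'_x)WP_x$. If $\tau(P'_x)=\phi(P_x)$, the contraction $\pi(P'_x)W$ preserves the norm of $P_x\phi^{1/2}$. This forces
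\begin{equation}
\pi(P'_x)W\phi^{1/2}=WP_x\phi^{1/2},\qquad W^*WP_x\phi^{1/2}=P_x\phi^{1/2},
\end{equation}
and both identities follow.
\end{proof}

\begin{proposition}\label{pro:lossless}
We have $\Delta_{\mu,\nu}(0)=0$ if and only if $|\mu|=|\nu|$ and $I_\lambda(\mu)\geq I_\lambda(\nu)$ for all $\lambda\in(0,1)$.
\end{proposition}

\begin{proof}
For $\lambda\in[0,1]$, consider the form $\<x,y\>_{(\lambda)}=\lambda\phi(x^*y)+(1-\lambda)\phi(yx^*)$ on bounded operators and fields, and its analogue for $\phi'$. Put $\theta=2\lambda-1$. The fields $L_0$, $a_u$, $a_u^*$ are mutually orthogonal, with
\begin{equation}\label{eq:lambdanorms}
\|L_0\|^2_{(\lambda)}=v_0,\qquad\|a_u^*\|^2_{(\lambda)}=\frac{1+\theta u}{2u},\qquad\|a_u\|^2_{(\lambda)}=\frac{1-\theta u}{2u}.
\end{equation}

{\it Necessity.} Let $0<\lambda<1$. By \eqref{eq:moments}, $\phi(ya_u)=q_u\phi(a_uy)$ and $\phi(a_u^*y)=q_u\phi(ya_u^*)$. Hence
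\begin{equation}
\phi(Ly-yL)=\<Y_\lambda,y\>_{(\lambda)},\qquad Y_\lambda=\sum_{u>0}2u\sqrt{uv_u}\Big(\frac{a_u^*}{1+\theta u}-\frac{a_u}{1-\theta u}\Big).
\end{equation}
By \eqref{eq:lambdanorms} and \eqref{eq:fishermu}, $\|Y_\lambda\|^2_{(\lambda)}=I_\lambda(\mu)$. Fields can be approximated by bounded operators in this seminorm, so
\begin{equation}\label{eq:variational}
I_\lambda(\mu)=\sup\big\{|\phi(Ly-yL)|^2\,\big|\,y\in\mc M_\mu,\ \|y\|_{(\lambda)}\leq1\big\}.
\end{equation}

Assume that $\Delta_{\mu,\nu}(0)=0$ and apply Lemma \ref{lem:rigid}. The laws of $L$ and $L'$ are stochastically ordered and have the same mean. They therefore coincide, and $|\mu|=|\nu|$. The lemma now gives $\phi'(yP'_x)=\phi(\Psi(y)P_x)$ for all $x$. We integrate this using $L\phi^{1/2}=\int(P_x-1_{x<0})\phi^{1/2}dx$ and obtain $\phi'(yL')=\phi(\Psi(y)L)$. Taking adjoints gives $\phi'(L'y)=\phi(L\Psi(y))$. By the Kadison--Schwarz inequality, $\|\Psi(y)\|_{(\lambda)}\leq\|y\|_{(\lambda)}$. Thus \eqref{eq:variational} yields $I_\lambda(\nu)\leq I_\lambda(\mu)$.

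\smallskip
{\it Sufficiency.} Fix $\lambda\in(1/2,1)$, and equip $E_\mu$ and $E_\nu$ with the two norms $\|\cdot\|_{(\lambda)}$ and $\|\cdot\|_{(1-\lambda)}$. Put $\theta_t=\theta(1-t)/(1+t)$. Minimizing coordinate by coordinate with \eqref{eq:lambdanorms} gives
\begin{equation}
K(t,L)=\frac t{1+t}\int\frac{1-\theta^2u^2}{1-\theta_t^2u^2}\,d\mu(u)=\frac t{1+t}\Big(|\mu|-\frac{\theta^2-\theta_t^2}4\,I_{(1+\theta_t)/2}(\mu)\Big).
\end{equation}
The assumptions thus imply $K(t,L)\leq K(t,L')$ for all $t>0$. Theorem \ref{thm:Ameur} provides a linear map $E_\nu\to E_\mu$ that sends $L'$ to $L$ and contracts both norms. It then also contracts $\|\cdot\|_{(1/2)}$, so these maps have a cluster point $S$ as $\lambda\to1$. The map $S$ contracts the seminorms $\|\cdot\|_{(1)}$ and $\|\cdot\|_{(0)}$, and so does $Y\mapsto(SY^*)^*$. Replacing $S$ by the average of the two, we may assume that it preserves adjoints. We still have $SL'=L$.

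The form $(Y_1,Y_2)\mapsto\phi'(Y_1^*Y_2)-\phi((SY_1)^*SY_2)$ on $E_\nu$ is positive semidefinite. Divide $E_\nu$ by its null space, and take the bosonic Fock space over the resulting Hilbert space. For self-adjoint $Y$, let $\mc N(Y)$ be the sum of the creation and annihilation operators of the class of $Y$. Then $\<0|\mc N(Y_1)\mc N(Y_2)|0\>$ equals the above form. Consequently, the operators
\begin{equation}
\tilde Y=SY\otimes1+1\otimes\mc N(Y)
\end{equation}
obey the same commutation relations as the fields $Y$. In the state $\phi\otimes|0\>\<0|$ they have the same Gaussian characteristic function as the fields have in $\phi'$.

The assignment $e^{iY}\mapsto e^{i\tilde Y}$ extends to a normal representation $\pi$ of $\mc M_\nu$. For the oscillators this is the Stone--von Neumann theorem. The image of the classical coordinate, if there is one, commutes with the images of the oscillators. It is a nonzero real combination of quadratures and $L_0$, so its spectrum is absolutely continuous, as required. Since $|\mu|=|\nu|$, the field $L'$ is a null vector of the form, and hence $\tilde{L'}=L\otimes1$. The channel with adjoint $y\mapsto\<0|\pi(y)|0\>$ therefore descends from $G_\mu$ to $G_\nu$, and it maps $\phi$ to $\phi'$.
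\end{proof}

\subsection{Comparison with the Rayleigh-normal distribution}

\begin{proposition}\label{pro:rayleigh}
Let $\dd=\dP$, $v=|\mu|>0$ and $w=|\nu|>0$, and let $c$ satisfy $Z_{v,w}(c)>0$. Then $\Delta_{\mu,\nu}(c)\geq Z_{v,w}(c)$. Equality holds if and only if $\nu$ is concentrated at $0$, or $\mu$ is concentrated at $1$, or $\Delta_{\mu,\nu}(0)=0$.
\end{proposition}

\begin{proof}
We first recall the optimizer in \eqref{eq:Z}, which was found in \cite{KH}. If $v=w$, then $c>0$ by assumption, and we put $J=\R$. If $v\neq w$, then $\log(p/q)$ is a parabola. In this case there is a closed half-line $J$ on which $p/q$ decreases, and whose endpoint $x_0$ satisfies
\begin{equation}
\frac{p(x_0)}{q(x_0)}=\frac{\int_{\R\setminus J}p}{\int_{\R\setminus J}q}.
\end{equation}
To see this, move $x_0$ from the vertex of the parabola to infinity along the decreasing branch, and apply the intermediate value theorem. Let $g=\sqrt{p/q}$ on $J$, extended continuously by a constant, and let $\tilde p=g^2q$. Then $g$ is positive and non-increasing, and $\tilde p$ is a probability density that equals $p$ on $J$. Off $J$, the difference $\tilde p-p$ is first positive and then negative, with integral zero. Hence $\int_x^\infty\tilde p\leq\int_x^\infty p$ for all $x$, with equality for $x\in J$. Finally,
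\begin{equation}
f_0:=\int\sqrt{\tilde pq}=\int gq=\int p/g .
\end{equation}

Put $\tilde L=L'+c$, and write $g$ also for $g(\tilde L)$. Let $\Lambda$ descend from $G_\mu$ to $G_\nu+c$, and let $\tau=\Lambda\phi$. Since $1/g$ is positive and non-decreasing, $\tau(g^{-1})\leq\int p/g=f_0$. By the polar decomposition, there is $\xi$ with $\xi\xi^*\leq\tau$ and $\<\phi'^{1/2},\xi\>=F(\tau,\phi')^{1/2}$. Then
\begin{equation}\label{eq:gap}
0\leq\big\|g^{-1/2}\xi-g^{1/2}\phi'^{1/2}\big\|_2^2\leq2f_0-2F(\tau,\phi')^{1/2}.
\end{equation}
The same estimate applies to the densities in \eqref{eq:Z}, where $\tilde p$ attains it. Thus $Z_{v,w}(c)^2=1-f_0^2$ and $\Delta_{\mu,\nu}(c)\geq Z_{v,w}(c)$.

Suppose that the fidelity approaches $f_0^2$ along a sequence of operations. By \eqref{eq:gap}, the vectors $\xi$ converge to $g\phi'^{1/2}$ after multiplication by any spectral projection of $\tilde L$ for a bounded interval. Since $\|\xi\|_2\leq1=\|g\phi'^{1/2}\|_2$, they converge in norm. Hence $\tau$ converges to the state $\tau_*=g\phi'g$. Conversely, $F(\tau_*,\phi')\geq f_0^2$. We conclude that
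\begin{equation}\label{eq:criterion}
\Delta_{\mu,\nu}(c)=Z_{v,w}(c)\quad\Longleftrightarrow\quad\delta(G_\mu\to B)=0,\qquad B=(\tau_*,\tilde L).
\end{equation}
Note that the law of $\tilde L$ in $\tau_*$ has density $\tilde p$.

Let $\vartheta$ be the increasing diffeomorphism that transports $p$ to $\tilde p$. It satisfies $\vartheta(x)\leq x$, so the identity descends from $G_\mu$ to $(\phi,\vartheta(L))$. If $\nu$ is concentrated at $0$, measuring $\vartheta(L)$ produces $B$ exactly. If $\mu$ is concentrated at $1$, then $\phi$ is pure, and the coupling $\Gamma(y)=\tau_*(y)\phi$ satisfies \eqref{eq:couplinghyp} for the constant sequences $(\phi,\vartheta(L))$ and $B$. Lemma \ref{lem:coupling} and \eqref{eq:shift} then give $\delta(G_\mu\to B)=0$. So equality holds in the first two cases.

If $v=w$, then $g$ is proportional to $e^{-cL'/2w}$. By \eqref{eq:kernel}, $\tau_*$ is obtained from $\phi'$ by a translation in each factor, and the total shift of $L'$ is $-c$. Hence $B$ is isomorphic to $G_\nu$, and equality holds if and only if $\Delta_{\mu,\nu}(0)=0$.

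If $v\neq w$, then $\Delta_{\mu,\nu}(0)>0$ by Proposition \ref{pro:lossless}. It remains to exclude equality when $v\neq w$, $\nu$ has an atom $u>0$, and $\beta=\beta_\mu>0$. Suppose that $\delta(G_\mu\to B)=0$, and take $\Psi$ from Lemma \ref{lem:rigid}. For $s\in\R$ consider the functional
\begin{equation}
m(y)=\Tr\big[e^{isL}\phi^{1/2}\Psi(y)\phi^{1/2}\big].
\end{equation}
It is a linear combination of positive functionals dominated by $\phi\circ\Psi=\tau_*$. So it is given by $g\phi'^{1/2}z\phi'^{1/2}g$ for some $z\in\mc M_\nu$. By \eqref{eq:decay}, the Fourier transform of the complex measure $I\mapsto\Tr[\phi'^{1/2}z\phi'^{1/2}\{\tilde L\in I\}]$ has Gaussian decay. This measure therefore has a density $hq$ with $h$ real analytic on $\R$, and
\begin{equation}\label{eq:m1}
m\big(\{\tilde L\in I\}\big)=\int_Ih\tilde p .
\end{equation}
On the other hand, let $I$ be an interval contained in $J$, or $I=\R$. By Lemma \ref{lem:rigid} and the Gaussian pair described before \eqref{eq:beta},
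\begin{equation}\label{eq:m2}
m\big(\{\tilde L\in I\}\big)=\Tr\big[e^{isL}\phi^{1/2}\{L\in I\}\phi^{1/2}\big]=C_s\int_Ie^{is\beta x/v}p(x)\,dx,
\end{equation}
where $C_s=e^{-s^2(v-\beta^2/v)/2}$. Since $\tilde p=p$ on $J$, we get $h(x)=C_se^{is\beta x/v}$ on $J$, and by analyticity on all of $\R$. Taking $I=\R$ in \eqref{eq:m1} and \eqref{eq:m2} now shows that the Fourier transforms of $\tilde p$ and $p$ agree at $s\beta/v$. As $s$ is arbitrary, $\tilde p=p$. This is false, because $p/q$ is not constant off $J$.
\end{proof}

\subsection{Results: resonance and the conjecture}

\begin{theorem}\label{thm:resonance}
Let $R$ and $R'$ be dichotomies with $D,D'>0$. The following are equivalent:
\begin{enumerate}[(i)]
\item There are integers $m_n=nD/D'+o(\sqrt n)$ with $\err(R^{\otimes n}\to R'^{\otimes m_n})\to0$.
\item The conditions \eqref{eq:resonance} hold.
\end{enumerate}
Moreover, (i) holds both for $R\to R'$ and for $R'\to R$ if and only if $\mu/D=\mu'/D'$.
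\end{theorem}

\begin{proof}
If $V=V'=0$, then (ii) holds, and (i) follows from \eqref{eq:sandwich} by letting $c$ increase slowly to $0$. Otherwise, Theorem \ref{thm:main} shows that (i) is equivalent to $\Delta_{\mu/D,\mu'/D'}(0)=0$. By Proposition \ref{pro:lossless}, this is equivalent to (ii).

For the last claim, expand \eqref{eq:fishermu} in powers of $2\lambda-1$. We see that $|\mu|$ and the function $\lambda\mapsto I_\lambda(\mu)$ determine all even moments of $\mu$. These determine a measure on $[0,1]$.
\end{proof}

\begin{theorem}\label{thm:conjecture}
Let $R$ and $R'$ be dichotomies with $V,V'>0$, let $\dd=\dP$, and fix $\eps\in(0,1)$. The commuting formula \eqref{eq:commuting} holds if and only if at least one of the following is true:
\begin{enumerate}[(i)]
\item $\rho'$ and $\sigma'$ commute.
\item $\Pi(\log\rho-\log\sigma)\Pi=D\,\Pi$, where $\Pi$ is the support projection of $\rho$. This includes all pure $\rho$.
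\item The conditions \eqref{eq:resonance} hold.
\end{enumerate}
Otherwise the true second-order term is strictly smaller than the one in \eqref{eq:commuting}.
\end{theorem}

\begin{proof}
Let $c=Z^{-1}_{V/D,V'/D'}(\eps)$ and $\Delta=\Delta_{\mu/D,\mu'/D'}$. By Propositions \ref{pro:rayleigh} and \ref{pro:lossless}, $\Delta(c)\geq\eps$, with equality exactly in the three listed cases. By Proposition \ref{pro:regular}, $\Delta^{-1}(\eps)=c$ in these cases and $\Delta^{-1}(\eps)<c$ otherwise. Now apply Theorem \ref{thm:main}.
\end{proof}

In particular, the conjecture of \cite{BST} fails for every $\eps$ whenever $\rho$ is invertible, the target does not commute, and $V/D\neq V'/D'$. This is the generic situation.

\section{Some applications}\label{sec:applications}

\subsection{Pure targets}

Theorem \ref{thm:main} and Proposition \ref{pro:pure} give explicit formulas for preparing pure states from a classical experiment.

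\begin{corollary}\label{cor:pure}
Let $R$ be a commuting dichotomy with $D>0$, and let $\rho'$ be pure with $V'>0$. For the purified distance,
\begin{equation}
M(n,\eps)\,D'=nD+\sqrt{nD\Big(\frac VD+\frac{V'}{D'}\Big)}\;\Phi^{-1}(\eps^2)+o(\sqrt n).
\end{equation}
If $V/D=V'/D'$ and $m_n=nD/D'+o(\sqrt n)$, then the optimal fidelity for $R^{\otimes n}\to R'^{\otimes m_n}$ tends to $1/2$, and the optimal trace distance tends to $1/(e-1)$.
\end{corollary}

\begin{proof}
Only the last claim needs a computation. For $v=w$ and $c=0$, the variable $h(U)$ in \eqref{eq:implicit} is uniform on $[0,1]$. The equation becomes $\log(1+1/\eps)=1$.
\end{proof}

Here the fluctuations of source and target add up, whereas for commuting targets they can cancel. Since $Z_{v,v}(0)=0$, the corollary also shows that the trace distance bound of \cite{LB} is not attained in general.

\subsection{The smooth max-relative entropy}

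Let $D_{\max}^\eps(\rho\|\sigma)$ be the least $x$ such that $\tau\leq e^x\sigma$ for some state $\tau$ with $\frac12\|\tau-\rho\|_1\leq\eps$.

\begin{corollary}\label{cor:dmax}
Let $(\rho,\sigma)$ be a dichotomy with $V>0$ and coherence spectrum $\mu$, and let $G_\mu=(\phi,L)$. For $\eps\in(0,1)$,
\begin{equation}
D_{\max}^\eps\big(\rho^{\otimes n}\big\|\sigma^{\otimes n}\big)=nD+b\sqrt n+o(\sqrt n),
\end{equation}
where $b$ is the unique solution of
\begin{equation}\label{eq:b}
\inf\big\{\tfrac12\|\phi-\tau\|_1\,\big|\,\tau\text{ a state supported in }\{L\leq b\}\big\}=\eps .
\end{equation}
It satisfies $\sqrt V\Phi^{-1}(1-\eps)\leq b\leq\sqrt V\Phi^{-1}(1-\eps^2)$. The first inequality is an equality if and only if $\rho$ and $\sigma$ commute. The second is an equality if and only if $\mu$ is concentrated at $1$.
\end{corollary}

\begin{proof}
The qubit dichotomy $(|0\>\<0|,1/2)$ has relative entropy $\log2$ and zero variance. Its $k$-th tensor power majorizes $(\tau,\sigma^{\otimes n})$ if and only if $\tau\leq2^k\sigma^{\otimes n}$. The left-hand side of \eqref{eq:b} is $\Delta_{0,\mu}(-b)$. The expansion thus follows from Theorem \ref{thm:main}(a) with $m_n=n$, together with Proposition \ref{pro:regular}.

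Put $P=\{L\leq b\}$ and $t=1-\phi(P)$. The two inequalities state that $t\leq\eps\leq\sqrt t$.

The test $1-P$ gives $\eps\geq t$. In the commuting case, conditioning $\phi$ on $P$ attains this bound. Otherwise $\phi$ does not commute with $P$, by \eqref{eq:kernel}. There is then a self-adjoint $H\in\mc M_\mu$ with $\phi(i[H,1-P])>0$. For the tests $T_s=e^{isH}(1-P)e^{-isH}$ and small $s>0$, we find
\begin{equation}
\eps\geq\phi(T_s)-\|PT_sP\|=t+s\,\phi\big(i[H,1-P]\big)+O(s^2)>t .
\end{equation}

For the other bound, consider the unit vectors $\psi=\phi^{1/2}$ and $\zeta=P\psi/\sqrt{1-t}$ in $L^2(\mc M_\mu)$. The operator $|\psi\>\<\psi|-|\zeta\>\<\zeta|$ has eigenvalues $\pm\sqrt t$. Its unit eigenvectors are $\xi_\pm=f_\pm(L)\psi$, where $f_\pm$ takes one nonzero real value on each side of $b$. Hence
\begin{equation}
\phi-\zeta\zeta^*=\sqrt t\,\big(\xi_+\xi_+^*-\xi_-\xi_-^*\big),
\end{equation}
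and $\eps\leq\sqrt t$. Equality requires $\xi_+^*\xi_-=0$, which makes $\psi P\psi$ a multiple of $\phi$. Then $\Tr[\psi P\psi L]=0$. For the Gaussian pair described before \eqref{eq:beta}, this forces $\beta_\mu=0$, so $\mu$ is concentrated at $1$. The converse is contained in Proposition \ref{pro:pure}.
\end{proof}

Thus both previously known bounds are strict for every invertible $\rho$ that does not commute with $\sigma$.

\subsection{Thermal majorization}

Suppose that $\sigma$ and $\sigma'$ are Gibbs states at a common temperature, and measure energy in units of that temperature. Then \eqref{eq:task} describes Gibbs-preserving channels. The quantity $D$ is the free energy above equilibrium, $V$ measures its fluctuations, and the $I_\lambda$ are quantum Fisher informations of $\rho$ with respect to time.

Gibbs-preserving channels can create coherence between energy levels \cite{FOR}, and at first order they do so for free. Theorem \ref{thm:resonance} shows that coherence has a price at the next order. A conversion with vanishing error that increases any of the total Fisher informations by an extensive amount cannot keep its loss of free energy within $o(\sqrt n)$. Reversibility is more restrictive still. For a qubit state that does not commute with its Hamiltonian, the only nonzero atom of $\mu$ lies at $|p_1-p_2|$. Two such states can therefore be reversibly interconverted at second order only if they have the same eigenvalues.

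We finally turn to multiple thermal majorization \cite{VTH}. Consider tuples $(\rho_1,\ldots,\rho_d,\sigma)$ and $(\rho'_1,\ldots,\rho'_d,\sigma')$ in which the last state dominates the others. Let $M(n,\eps)$ be the largest $m$ for which a single channel satisfies \eqref{eq:task} for all pairs $\rho_j$, $\rho_j'$ at once. Let $M_j(n,\eps)$ be the corresponding quantity for $(\rho_j,\sigma)$ and $(\rho'_j,\sigma')$ alone. Its expansion is given by Theorem \ref{thm:main} or Remark \ref{rem:degenerate}.

\begin{corollary}\label{cor:multiple}
Assume that $\rho_1,\ldots,\rho_d,\sigma$ are pairwise distinct and that $\rho'_j\neq\sigma'$ for all $j$. Then, for both distances and every $\eps\in(0,1)$,
\begin{equation}
M(n,\eps)=\min_{1\leq j\leq d}M_j(n,\eps)+o(\sqrt n).
\end{equation}
\end{corollary}

\begin{proof}
Clearly $M(n,\eps)\leq\min_jM_j(n,\eps)$. Conversely, let $\eps'<\eps$ and $\ell_n=\lceil n^{1/4}\rceil$. Measure $\ell_n$ copies to guess $j$, with error probability tending to zero. Then apply to the remaining copies an optimal channel for the guessed pair. Each of these channels maps $\sigma^{\otimes(n-\ell_n)}$ to $\sigma'^{\otimes m}$, so the dominating state is reproduced exactly whatever the guess. Hence $M(n,\eps)\geq\min_jM_j(n-\ell_n,\eps')$ for large $n$. The second-order coefficients are continuous in $\eps'$ by Proposition \ref{pro:regular}, so we may let $\eps'\to\eps$.
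\end{proof}

\section{Conclusion and outlook}

We have determined the second-order asymptotics of quantum majorization with one dominating state. At first order a dichotomy is described by its relative entropy. At second order it is described by its coherence spectrum, which reduces to the relative entropy variance in the commuting case. This gives exact criteria for resonance, for reversibility, and for the validity of the formula conjectured in \cite{BST}.

Some questions remain. We do not know a closed form for $\Delta_{\mu,\nu}$ in general, even when each measure has a single atom. For the trace distance, we have shown that the commuting formula can fail, but we have not characterized all the cases in which it holds. Our proof also gives no rate of convergence in \eqref{eq:expansion}. A quantitative version of Proposition \ref{pro:clt} would be needed to reach moderate deviations, and the exact conversion problem raised in \cite{VTH} lies outside the regime studied here.

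It would also be natural to replace Gibbs-preserving channels by thermal operations. These are covariant, so the Fisher informations constrain them already at first order \cite{YT}. We expect their second-order theory to be governed by a covariant version of the Gaussian problem introduced here.

\end{document}
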